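\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\wh}{\widehat}

\begin{document}

\title[3D SCNS system with measure data]{Global martingale weak solutions for the three-dimensional stochastic chemotaxis-Navier-Stokes system with large measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies the stochastic chemotaxis-Navier-Stokes (SCNS) system with L\'evy forcing in a bounded three-dimensional domain. Zhang and Liu constructed global martingale weak solutions from data of finite entropy and finite Fisher information. We remove both requirements: the initial density may be any finite measure and the initial signal any bounded function, both nonnegative and of arbitrary size. This appears to be new even without noise and without fluid. We also enlarge the class of admissible coefficients, which now contains matrix-valued sensitivities, and we treat non-Lipschitz noise whose large jumps need have no moments. Almost surely, the entropy at time $t$ is at most $\frac32m\ln\frac1t+O(1)$, where $m$ is the mass, and the constant $\frac32$ is sharp. The main tool is a pathwise truncated entropy inequality that involves only the excess of the signal gradient over a barrier of Bernstein--Hamilton type.
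\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation of problem}
Aerobic bacteria suspended in water swim towards oxygen, consume it, and set the water in motion by their weight. The chemotaxis-Navier-Stokes (CNS) system of Tuval et al.\ \cite{Tuval} describes this feedback. A colony inoculated at a point corresponds to a Dirac mass, and oxygen-rich water placed next to depleted water corresponds to a discontinuous signal. Neither state has finite entropy-energy. We start from such states and consider the SCNS system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\partial_tn+u\cdot\nabla n=\Delta n-\dv\big(nS(x,n,c)\nabla c\big),\\
&\partial_tc+u\cdot\nabla c=\Delta c-nf(c),\\
&\mathrm du+\big((u\cdot\nabla)u+\nabla P\big)\dd t=\big(\Delta u+n\nabla\Phi+h(t,u)\big)\dd t+g(t,u)\dd W\\
&\qquad\qquad+\int_{Z_0}K(u(t-),z)\,\widetilde\Pi(\mathrm dt,\mathrm dz)+\int_{Z_1}G(u(t-),z)\,\Pi(\mathrm dt,\mathrm dz),\\
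&\dv u=0
\end{aligned}\right.
\end{equation}
in a bounded smooth domain $\OO\subset\mathbb R^3$ with outward normal $\nu$. The boundary and initial conditions are
\begin{equation}\label{bc}
(\nabla n-nS\nabla c)\cdot\nu=\partial_\nu c=0,\quad u=0\quad\text{on }\partial\OO,\qquad (n,c,u)|_{t=0}=(n_0,c_0,u_0).
\end{equation}
Here $n,c,u,P$ are the bacterial density, the signal concentration, the velocity and the pressure. The function $f$ is the consumption rate and $\Phi$ is the gravitational potential. The sensitivity $S$ is a $3\times3$ matrix, and the usual model has $S=\chi(c)\Id$. As in \cite{ZL}, the diffusion coefficients equal one.

The process $W$ is a cylindrical Wiener process on a separable Hilbert space $U$. The Poisson random measure $\Pi$ is independent of $W$ and has intensity $\mathrm dt\otimes\mu$, where $\mu$ is a $\sigma$-finite measure on a Polish space $Z$. We write $\widetilde\Pi=\Pi-\mathrm dt\otimes\mu$ and fix a Borel partition $Z=Z_0\cup Z_1$ with $\mu(Z_1)<\infty$.

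\subsection{History}
We recall the results closest to ours.

\textsc{CNS system with finite entropy.} The large-data theory rests on the functional
\begin{equation}\label{old}
\int_\OO\Big(n\ln n+\frac{\chi(c)}{2f(c)}|\nabla c|^2\Big)\dd x
\end{equation}
of Duan, Lorz and Markowich \cite{DLM}; see also Chae, Kang and Lee \cite{CKL}. Winkler \cite{W12,W16} used it to construct global weak solutions in three-dimensional convex domains when
\begin{equation}\label{wink}
\chi>0,\qquad (f/\chi)'>0,\qquad (f/\chi)''\le0,\qquad(\chi f)'\ge0.
\end{equation}
The data in \cite{W16} satisfy
\begin{equation}\label{olddata}
n_0\in L\log L(\OO),\qquad c_0\in L^\infty(\OO),\qquad\sqrt{c_0}\in W^{1,2}(\OO).
\end{equation}
There has been much recent progress for $\chi=1$ and $f(c)=c$. Lankeit and Winkler \cite{LW} obtained weak solutions of the fluid-free system in general domains of any dimension. Shi, Wang and Yang proved global regularity from smooth data, with Stokes coupling in $\mathbb R^3$ \cite{SWY1} and without fluid in bounded domains \cite{SWY2}. Chen and Yu \cite{CY} constructed partially regular solutions of the full system in a half-space. All these works start from data of finite entropy and a signal with square integrable gradient.

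\textsc{Rough data and matrix-valued sensitivities.} Heihoff \cite{H} asked whether the fluid-free system recovers from a measure-valued density. He obtained classical solutions under a smallness condition on $\|c_0\|_{L^\infty}$. Ferreira and Lima \cite{FL} treated measure data for a planar chemotaxis-fluid system. For matrix-valued $S$, Cao and Lankeit \cite{CL} constructed small-data solutions of the three-dimensional CNS system. Without fluid, Winkler \cite{W15} obtained large-data generalized solutions, whose flux $nS\nabla c$ need not be integrable.

\textsc{SCNS system.} The planar problem was studied by Zhai and Zhang \cite{ZZ} and by Hausenblas, Moghomye and Razafimandimby \cite{HMR}. In dimension three, Zhang and Liu \cite[Theorem 1.2]{ZL} constructed global martingale weak solutions satisfying an entropy-energy inequality, without convexity of $\OO$. They assume \eqref{wink} and \eqref{olddata}. Their noise coefficients are Lipschitz in $L^2$ and in several fractional domains of the Stokes operator, and their jump coefficients have moments of all orders $p\geq2$. We know of no later improvement of that theorem.

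The \emph{main contribution} of this paper is global existence without \eqref{olddata} and without any smallness condition in its place. The hypotheses of \cite{ZL} on the coefficients and on the noise are relaxed at the same time.

\subsection{Main result}
Let $H$ and $V$ be the closures of the smooth, compactly supported solenoidal fields in $L^2$ and in $W^{1,2}$, and let $A$ be the Stokes operator. We write $\|\cdot\|$ for the $L^2(\OO)$ norm, $\langle\cdot,\cdot\rangle$ for the pairing given by integration, and $\OO_T=\OO\times(0,T)$. For a matrix, $|S|$ is the operator norm, except that Hessians carry the Hilbert--Schmidt norm.

\begin{definition}\label{def}
A \emph{global martingale weak solution} of \eqref{sys}--\eqref{bc} is a tuple $((\Omega,\mathcal F,\mathfrak F,\PP),W,\Pi,n,c,u)$ with the following properties.
\begin{itemize}
\item The filtration $\mathfrak F$ satisfies the usual conditions, $W$ and $\Pi$ are noises as above relative to $\mathfrak F$, and $n,c,u$ are adapted.
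\item Almost surely, $n$ is a weak-$*$ continuous path of nonnegative measures on $\overline\OO$, $c\ge0$ is weak-$*$ continuous in $L^\infty(\OO)$, and $u$ is weakly c\`adl\`ag in $H$. For all $T>0$,
\begin{gather*}
n\in L^1(0,T;W^{1,1}),\qquad c\in L^2(0,T;W^{1,2}),\\
u\in L^\infty(0,T;H)\cap L^2(0,T;V),\qquad nu,\ n\nabla c\in L^1(\OO_T).
\end{gather*}
\item Almost surely, for all $t\ge0$, $\varphi\in C^1(\overline\OO)$ and $\psi\in\operatorname{Dom}(A^2)$,
\begin{align}
\langle n(t),\varphi\rangle&=\langle n_0,\varphi\rangle+\int_0^t\langle nu-\nabla n+nS\nabla c,\nabla\varphi\rangle\dd s,\label{wn}\\
\langle c(t),\varphi\rangle&=\langle c_0,\varphi\rangle+\int_0^t\big(\langle cu-\nabla c,\nabla\varphi\rangle-\langle nf(c),\varphi\rangle\big)\dd s,\label{wc}\\
\langle u(t),\psi\rangle&=\langle u_0,\psi\rangle+\int_0^t\big(\langle u\otimes u-\nabla u,\nabla\psi\rangle+\langle n\nabla\Phi+h(s,u),\psi\rangle\big)\dd s\label{wu}\\
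&\quad+\int_0^t\langle g(s,u)\dd W,\psi\rangle+\int_0^t\!\int_{Z_0}\langle K(u(s-),z),\psi\rangle\,\widetilde\Pi(\mathrm ds,\mathrm dz)\notag\\
&\quad+\int_0^t\!\int_{Z_1}\langle G(u(s-),z),\psi\rangle\,\Pi(\mathrm ds,\mathrm dz).\notag
\end{align}
\end{itemize}
\end{definition}

In particular, every flux is integrable down to $t=0$. Our assumptions are as follows.

\begin{itemize}
\item[$(\mathbf A_1)$] $n_0$ is a nonnegative Borel measure on $\overline\OO$ of mass $m\in(0,\infty)$. The function $c_0$ is measurable with $0\le c_0\le M$ for some $M>0$, and $u_0\in H$.
\smallskip
\item[$(\mathbf A_2)$] $\Phi\in W^{1,\infty}(\OO)$, and $f\in C^2([0,\infty))$ is nonnegative with $f(0)=0$. The matrix $S$ is $C^2$ on $\overline\OO\times[0,\infty)^2$ and bounded where $c\le M$. There are $N_0\ge0$, $\gamma\in(0,1)$ and $\theta,b\in C^2([0,M])$ with
\[
\theta>0\text{ on }(0,M],\qquad\theta''\le0,\qquad b(0)=0,\qquad b'\ge0,
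\]
such that, with $\beta=\frac{f'}{\theta}-\frac{f\theta'}{2\theta^2}$, the quadratic form
\[
\mathfrak q_S(X,Y)=|X|^2-X\cdot SY+\Big(\frac f\theta+2b'\Big)X\cdot Y+(b''+\beta)|Y|^2-b'\,Y\cdot SY
\]
satisfies $\mathfrak q_S(X,Y)\ge\gamma|X|^2$ for all $X,Y\in\mathbb R^3$, $x\in\overline\OO$, $n\ge N_0$ and $c\in(0,M]$.
\smallskip
\item[$(\mathbf A_3)$] The maps $h:[0,\infty)\times H\to H$ and $g:[0,\infty)\times H\to\mathcal L_2(U;H)$ are Borel and continuous in $u$, and $\|h(t,u)\|+\|g(t,u)\|_{\mathcal L_2}\le C(1+\|u\|)$. Here $\mathcal L_2$ denotes the Hilbert--Schmidt operators.
\smallskip
\item[$(\mathbf A_4)$] The maps $K:H\times Z_0\to H$ and $G:H\times Z_1\to H$ are Borel. The map $u\mapsto K(u,\cdot)$ is continuous from $H$ into $L^2(Z_0,\mu;H)$, with norm at most $C(1+\|u\|)$. The map $u\mapsto G(u,\cdot)$ is continuous for convergence in $\mu$-measure, and
\[
\delta_R:=\sup_{u\in H}\mu\{z\in Z_1:\|G(u,z)\|>R(1+\|u\|)\}\to0\quad\text{as }R\to\infty.
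\]
\end{itemize}

Put $\Gamma=K$ on $Z_0$ and $\Gamma=G$ on $Z_1$. The following condition, for $p\ge1$, is not needed for existence:
\begin{equation}\tag{$\mathbf M_p$}
\int_Z\|\Gamma(u,z)\|^q\mu(\mathrm dz)\le C(1+\|u\|^q)\qquad\text{for }q\in\{2,2p\},\ u\in H.
\end{equation}
Finally, let $\Psi(s)=\int_0^s\theta^{-1/2}$. This is finite because $\theta(s)\ge s\theta(M)/M$.

\begin{theorem}\label{main}
Under $(\mathbf A_1)$--$(\mathbf A_4)$, the problem \eqref{sys}--\eqref{bc} has a global martingale weak solution with the following properties. All deterministic constants depend on $(n_0,c_0)$ only through $m$ and $M$.

\textup{(i)} For each $T>0$ there is an almost surely finite random variable $\Lambda_T$ such that, almost surely, for all $t\in(0,T]$ the measure $n(t)$ has a density of mass $m$ and
\begin{gather}
\int_\OO n(t)\ln n(t)\dd x\le\frac32\,m\ln\frac1t+\Lambda_T,\label{T1}\\
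\int_t^T\!\!\int_\OO\Big(|\nabla\sqrt n|^2+\Big(|\nabla c|^2-\frac{C_*}{s}\Big)_+^2\Big)\dd x\dd s\le C_T\ln\frac Tt+\Lambda_T,\label{T2}\\
\sup_{s\le T}\|u(s)\|^2+\int_0^T\|\nabla u\|^2\dd s+\|n\|_{L^1(0,T;W^{1,1})}^2\le\Lambda_T.\label{T3}
\end{gather}

\textup{(ii)} If $(\mathbf M_p)$ holds, then $\EE\Lambda_T^p\le C_{p,T}(1+\|u_0\|^{2p})$.

\textup{(iii)} Suppose that $(\mathbf M_p)$ holds for all $p$, that $n_0\in L\log L$ and that $\Psi(c_0)\in W^{1,2}$. There are $c^\dagger,d,C>0$ and a martingale $\mathcal M$ such that
\[
\mathscr H[n,c,u]=\int_\OO\Big(n\ln n+nb(c)+\frac12|\nabla\Psi(c)|^2+c^\dagger|u|^2\Big)\dd x
\]
satisfies, almost surely for each $0\le\phi\in C^1([0,T])$ with $\phi(T)=0$,
\begin{equation}\label{T4}
\begin{aligned}
&-\int_0^T\phi'\mathscr H\dd t+\int_0^T\!\phi\int_\OO\Big(\frac{2\gamma}3\frac{|\nabla n|^2}{n}+d\frac{|\nabla c|^4}{\theta(c)^3}+d\frac{|D^2c|^2}{\theta(c)}+\frac{c^\dagger}2|\nabla u|^2\Big)\dd x\dd t\\
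&\qquad\le\phi(0)\mathscr H[n_0,c_0,u_0]+C\int_0^T\phi\,(1+\|u\|^2)\dd t+\int_0^T\phi\dd\mathcal M,
\end{aligned}
\end{equation}
where $0/0=0$. Moreover, $\EE\sup_{t\le T}|\mathcal M|^p\le C_{p,T}(1+\|u_0\|^{2p})$ for all $p\geq1$.
\end{theorem}

\begin{remark}\label{ex}
The inequality in $(\mathbf A_2)$ holds in each of the following cases.

(a) Let $S=\chi(c)\Id$ with $\chi>0$, $f>0$ on $(0,M]$, $(f/\chi)''\le0$ and $(\chi f)'\ge0$. Take $\theta=f/\chi$ and $b=0$. Then
\[
\mathfrak q_S=|X|^2+\frac{(\chi f)'}{2f}|Y|^2,
\]
so any $\gamma<1$ works. This covers \eqref{wink} for every $M$, and $(f/\chi)'>0$ is not needed. By Young's inequality one may add to $S$ any matrix $S_1$ with $|S_1|^2\le2(1-\gamma)(\chi f)'/f$.

(b) Let $S=kf(c)\Id$ with $k>0$ and $f'\ge0$, a structure considered in \cite{CKL}. Take $\theta=1/k$ and $b=0$. The rate $f$ may vanish below a threshold.

(c) Let $f$ be arbitrary, and let $|S|\le s_0$ for $n\ge N_0$, where $s_0M<\pi$. Choose $s_0/2<k<\pi/(2M)$, $b'(c)=k\tan(kc)$ and $\theta=1/\delta$. Since $b''-(b')^2=k^2$,
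\[
\mathfrak q_S=\big|X-\tfrac12SY+b'Y\big|^2+k^2|Y|^2-\tfrac14|SY|^2+\delta\big(fX\cdot Y+f'|Y|^2\big).
\]
This is uniformly positive definite for small $\delta>0$. In particular, every $M$ is allowed if $S\to0$ uniformly as $n\to\infty$. Signal-dependent weights of this kind are familiar from the small-signal theory \cite{Tao,BK}.

(d) The condition survives all uniformly small perturbations of $S$. Indeed, replace $b'$ by $b'+\delta e^{kc}$, with $k=2+\sup|S|$. The new form is at least $(\gamma-\delta e^{kM})|X|^2+\delta|Y|^2$, which is uniformly positive definite for small $\delta>0$.

Concerning $(\mathbf A_4)$, one may take $G(u,z)=\ell(z)\sigma(u)$, with $\sigma$ continuous and of linear growth and with any real Borel function $\ell$. Thus stable L\'evy noise is admissible.
\end{remark}

\begin{remark}
Theorem \ref{main} contains the existence theorem of \cite{ZL} and its entropy-energy inequality. The hypotheses there imply $(\mathbf A_1)$--$(\mathbf A_4)$ and every $(\mathbf M_p)$. With $\theta=f/\chi$, $b=0$ and $\gamma=\frac34$, inequality \eqref{T4} gives the inequality of \cite{ZL}, since $\theta(c)$ is then comparable to $c$.

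If $u_0$, $\Phi$ and all forces vanish, the construction gives $u=0$. Thus, in dimension three and in the class of weak solutions, the question of \cite{H} has a positive answer for signals of any size. If also $S=0$ and $n_0=m\delta_{x_0}$, then $n$ is $m$ times the Neumann heat kernel, and its entropy is $\frac32m\ln\frac1t+O(1)$ as $t\downarrow0$. Hence the constant in \eqref{T1} cannot be lowered.
\end{remark}

\begin{remark}
Assumption $(\mathbf A_2)$ is still a structural condition. We do not treat completely arbitrary pairs $(S,f)$ with large $M$, and we make no claim of uniqueness.
\end{remark}

\subsection{Outline of proof and main ideas}
For bounded $c_0$, the gradient term in \eqref{old} can be nearly of size $1/t$, already under the heat flow. A bound of that size narrowly fails to give integrability of $n\nabla c$ at $t=0$. We therefore subtract the part of the gradient that diffusion alone would produce, and work with
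\[
\int_\OO\bigg(n\ln n+nb(c)+\Big(\frac{|\nabla c|^2}{2\theta(c)}-\frac{\zeta(x)B(c)}t\Big)_+\bigg)\dd x,\qquad B''=-\frac1\theta.
\]
The barrier is modelled on Bernstein's method and on Hamilton's estimate $t|\nabla c|^2\le c^2\ln(M/c)$ for the heat equation \cite{Ham}. Above the barrier, the cancellation behind \eqref{old} is still available. Below it, $n|\nabla c|^2\le Cn/t$, so the mass controls the error. The weight $\zeta$ compensates for the curvature of $\partial\OO$. The resulting bound grows only like $\ln\frac1t$.

This bound is pathwise and depends linearly on $\int\|\nabla u\|^2\dd t$. The work of the buoyancy force is then sublinear in the viscous dissipation, and the fluid estimate closes by itself.

The approximate system uses a Galerkin projection and a retarded velocity in the spirit of \cite{CKN}. It is solved step by step, which requires no Lipschitz condition on the noise. We pass to the limit by stochastic compactness, following the general scheme of \cite{Ben,FG}.

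\subsection{Organization of the paper}
Section \ref{s2} constructs the approximate solutions. Section \ref{s3} proves the truncated entropy inequality and the uniform estimates. Section \ref{s4} identifies the limits and proves Theorem \ref{main}.

\section{Global existence of approximate solutions}\label{s2}

\subsection{Regularized SCNS system}
Let $e^{t\Delta}$ be the Neumann heat semigroup. For $j\in\mathbb N$ set
\[
n_{0j}=e^{\Delta/j}n_0,\qquad c_{0j}=\Psi^{-1}\big(e^{\Delta/j}\Psi(\max\{c_0,M/j\})\big).
\]
Both functions are positive, lie in $C^3(\overline\OO)$ and satisfy the Neumann condition. We have $\int n_{0j}=m$ and $c_{0j}\le M$. Also $n_{0j}\to n_0$ weak-$*$ and $c_{0j}\to c_0$ in $L^1$. Define
\begin{equation}\label{eps}
a_j=\int_\OO\Big(n_{0j}\ln n_{0j}+n_{0j}b(c_{0j})+\frac12|\nabla\Psi(c_{0j})|^2\Big)\dd x,\qquad\epsilon_j=e^{-j(1+|a_j|)}.
\end{equation}
The semigroup decreases both the entropy and the Dirichlet integral. Hence, for data as in Theorem \ref{main}(iii),
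\begin{equation}\label{init}
\limsup_ja_j\le\mathscr H[n_0,c_0,0].
\end{equation}

Choose $\varrho_j\in C_c^\infty(\OO;[0,1])$ tending pointwise to $1$, and put
\[
S_j=\varrho_jS+(1-\varrho_j)\tfrac13(\operatorname{tr}S)\Id.
\]
Then $S_j$ satisfies $(\mathbf A_2)$ with the same $N_0,\gamma,\theta,b$, and $|S_j|\le|S|$. Indeed, $\mathfrak q_S$ is affine in $S$, we have $\mathfrak q_{O^TSO}(X,Y)=\mathfrak q_S(OX,OY)$ for $O\in SO(3)$, and the average of $O^TSO$ over $SO(3)$ is $\frac13(\operatorname{tr}S)\Id$. Since $S_j$ is scalar near $\partial\OO$, the no-flux condition reduces to $\partial_\nu n=0$.

Let $(e_k)$ be an orthonormal basis of $H$ of Stokes eigenfunctions. Put $H_j=\operatorname{span}(e_1,\dots,e_j)$ and $\mathcal P_jw=\sum_{k\le j}\langle w,e_k\rangle e_k$. We realize $(W,\Pi)$ on $\Omega=[0,1]$ with Lebesgue measure $\PP$ and use their augmented natural filtration. The regularized system is
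\begin{equation}\label{app}
\left\{
\begin{aligned}
&\partial_tn_j+v_j\cdot\nabla n_j=\Delta n_j-\dv\big(n_jS_j(x,n_j,c_j)\nabla c_j\big)-\epsilon_jn_j^4,\\
&\partial_tc_j+v_j\cdot\nabla c_j=\Delta c_j-n_jf(c_j),\\
&\mathrm du_j+\big(Au_j+\mathcal P_j(v_j\cdot\nabla)u_j\big)\dd t=\mathcal P_j\big(n_j\nabla\Phi+h(t,v_j)\big)\dd t+\mathcal P_jg(t,v_j)\dd W\\
&\qquad\qquad+\int_{Z_0}\mathcal P_jK(v_j,z)\,\widetilde\Pi(\mathrm dt,\mathrm dz)+\int_{Z_1}\mathcal P_jG(v_j,z)\,\Pi(\mathrm dt,\mathrm dz),
\end{aligned}\right.
\end{equation}
with $\partial_\nu n_j=\partial_\nu c_j=0$ and data $(n_{0j},c_{0j},\mathcal P_ju_0)$. The retarded velocity is
\[
v_j(t)=j\int_{t-2/j}^{t-1/j}u_j(s)\dd s,\qquad u_j(s):=0\text{ for }s<0.
\]
We write
\[
\mathscr U_j(t)=\int_0^t\|\nabla u_j\|^2\dd s,\qquad\mathscr R_j(t)=\sup_{s\le t}\|u_j(s)\|^2+\mathscr U_j(t).
\]
By Jensen's inequality,
\begin{equation}\label{vj}
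\|v_j(t)\|\le\sup_{s<t}\|u_j(s)\|,\qquad\int_0^t\|\nabla v_j\|^2\dd s\le\mathscr U_j(t).
\end{equation}

\subsection{Solvability of the regularized system}

\begin{lemma}\label{det}
Let $v:[0,T]\to H_j$ be Lipschitz. The first two equations of \eqref{app}, with $v$ in place of $v_j$, have a unique solution $n,c\in C^{2,1}(\overline\OO\times[0,T])$. It satisfies $\nabla c\in C^{2,1}(\overline\OO\times(0,T])$ and
\begin{equation}\label{basic}
n>0,\qquad0<c\le M,\qquad\int_\OO n\dd x\le m,\qquad\int_0^T\|\nabla c\|^2\dd t\le\frac12M^2|\OO|.
\end{equation}
Its restriction to $[0,t]$ depends only on $v|_{[0,t]}$, and continuously so in the uniform norms.
\end{lemma}

\begin{proof}
Extend $S$ and $f$ in a $C^2$ manner to negative arguments. The usual contraction argument for the Duhamel formulas in $C(\overline\OO)\times W^{1,4}$ gives a unique local solution, which continues while this norm stays bounded (cf.\ \cite[Lemma 2.1]{W12}). Linear $L^p$ and Schauder theory \cite[Chapter IV]{LSU} gives $n,c\in C^{2+\alpha,1+\alpha/2}$ for some $\alpha>0$. Then $v\cdot\nabla c+nf(c)\in C^{1+\alpha,(1+\alpha)/2}$, so $c\in C^{3+\alpha,(3+\alpha)/2}$ for positive times. We obtain \eqref{basic} from the maximum principle and by testing the two equations with $1$ and $c$.

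It remains to exclude blow-up. Let $[0,t_0]$ lie in the existence interval, and put $N=1+\sup_{t\le t_0}\|n\|_{L^4}$. Constants in this proof may depend on $j$, $T$ and $\sup\|v\|$, but not on $t_0$. The operators $\nabla e^{t\Delta}$ and $e^{t\Delta}\dv$ map $L^4$ into $L^\infty$ with norm at most $Ct^{-7/8}$. Duhamel's formula and the singular Gronwall inequality therefore give $\|\nabla c\|_{L^\infty}\le CN$. Testing the first equation with $n^3$ yields
\[
\frac14\frac{\mathrm d}{\mathrm dt}\|n\|_{L^4}^4+\epsilon_j|\OO|^{-3/4}\|n\|_{L^4}^7\le CN^2\|n\|_{L^4}^4.
\]
Hence $N\le C(1+N^{2/3})$, so $N$ and $\|\nabla c\|_{L^\infty}$ are bounded. Duhamel's formula, with the nonpositive damping term dropped, now bounds $\|n\|_{L^\infty}$. The last assertion follows by subtracting the Duhamel formulas for two velocities and applying the singular Gronwall inequality.
\end{proof}

\begin{lemma}\label{exist}
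System \eqref{app} has a unique global adapted solution such that $u_j$ is c\`adl\`ag in $H_j$ and $(n_j,c_j)$ is as in Lemma \ref{det}.
\end{lemma}

\begin{proof}
Suppose that the solution is known on $[0,k/j]$. Then $v_j$ is known, adapted and pathwise Lipschitz on $[0,(k+1)/j]$. Lemma \ref{det} determines the adapted pair $(n_j,c_j)$ there. The stochastic integrals are also determined there, because their integrands involve only $v_j$. The equation for $u_j$ is then a linear ordinary integral equation with continuous coefficients and a given adapted c\`adl\`ag forcing. It has a unique solution, and we conclude by induction on $k$.
\end{proof}

\section{Uniform estimates for approximate solutions}\label{s3}

From now on constants are deterministic and independent of $j$. In the first two subsections we fix a path and drop the index $j$.

\subsection{A truncated entropy inequality}
On $(0,M]$ define
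\[
\rho(s)=-\int_s^M\frac{\mathrm d\sigma}{\theta(\sigma)},\qquad B(s)=1-\int_0^s\rho(\sigma)\dd\sigma,\qquad w(s)=\frac s{\theta(s)}.
\]
Then
\begin{equation}\label{aux}
1\le B\le C,\qquad|\rho|\sqrt\theta+|\rho|f+\frac f\theta+\theta|\beta|+w+|w'|\le C.
\end{equation}
This is clear if $\theta(0)>0$. If $\theta(0)=0$, concavity shows that $\theta(s)$ is comparable to $s$. In that case \eqref{aux} follows from $|\rho(s)|\le C\ln(M/s)$, $f(s)\le Cs$ and $|\theta(s)-s\theta'(s)|\le Cs^2$.

By \cite[Lemma 4.2]{MS}, there is $\kappa=\kappa(\OO)\ge0$ such that $\partial_\nu|\nabla\varphi|^2\le\kappa|\nabla\varphi|^2$ on $\partial\OO$ for all $\varphi\in C^2(\overline\OO)$ with $\partial_\nu\varphi=0$. Fix $\zeta\in C^\infty(\overline\OO)$ with
\[
\zeta\ge1\text{ in }\overline\OO,\qquad\partial_\nu\zeta=\kappa\zeta\text{ on }\partial\OO.
\]
For instance, take $\zeta=e^{\kappa\zeta_0}$ with $\zeta_0\ge0$ smooth and $\partial_\nu\zeta_0=1$.

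Let either $\lambda(t)=1/t$ or $\lambda\equiv0$. In both cases $\lambda'=-\lambda^2$. Put
\begin{gather*}
E=\frac{|\nabla c|^2}{2\theta(c)},\qquad J=\theta(c)\,|D^2\rho(c)|^2,\qquad F=\frac{E^2}{\theta(c)},\\
Q=E-\lambda\zeta B(c),\qquad\OO^+=\OO^+(t)=\{x\in\OO:Q(x,t)>0\}.
\end{gather*}
Functions of one variable are evaluated at $c$, and $\nabla\rho$, $D^2\rho$ denote spatial derivatives of $\rho(c)$. The definitions give
\begin{equation}\label{alt}
\lambda\le\lambda\zeta B<E\le CF^{1/2}\ \text{ in }\OO^+,\qquad|\nabla c|^2\le C\lambda\ \text{ in }\OO\setminus\OO^+.
\end{equation}
The choice of $\zeta$ gives
\begin{equation}\label{robin}
\partial_\nu Q\le\kappa Q\quad\text{on }\partial\OO.
\end{equation}
Differentiating $E=\frac12\theta|\nabla\rho|^2$, we also find
\begin{equation}\label{gradQ}
\nabla Q=D^2\rho\,\nabla c+\frac{\theta'}\theta E\nabla c+\lambda\zeta\rho\nabla c-\lambda B\nabla\zeta.
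\end{equation}

\begin{lemma}\label{point}
Let $L=\partial_t+v\cdot\nabla-\Delta$. In $\OO^+$,
\[
LQ\le-J-\lambda E-\frac f\theta\nabla n\cdot\nabla c-\beta n|\nabla c|^2+C\lambda n+C(1+|v|+|\nabla v|)E+CE^{3/2}.
\]
\end{lemma}

\begin{proof}
Write $a=1/\theta$. From $Lc=-nf$ we get
\[
L\tfrac12|\nabla c|^2=-|D^2c|^2-\nabla c\cdot(\nabla v)\nabla c-\nabla c\cdot\nabla(nf),\qquad La=-a'nf-a''|\nabla c|^2.
\]
Use the product rule together with $D^2\rho=aD^2c+a'\nabla c\otimes\nabla c$ and $\frac{(a')^2}a-\frac{a''}2=\frac{a^2\theta''}2$. This yields
\[
LE=-J+2\theta''E^2-\frac1\theta\nabla c\cdot(\nabla v)\nabla c-\frac f\theta\nabla n\cdot\nabla c-\beta n|\nabla c|^2,
\]
which is the pointwise identity underlying \cite{DLM,W12}. Its second term is nonpositive and its third is at most $2|\nabla v|E$.

Next, $LB=2E+\rho nf$ and $\nabla B=-\rho\nabla c$. Hence
\[
-L(\lambda\zeta B)=\lambda^2\zeta B-2\lambda\zeta E-\lambda\zeta\rho nf-\lambda B(v\cdot\nabla\zeta-\Delta\zeta)-2\lambda\rho\nabla c\cdot\nabla\zeta.
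\]
In $\OO^+$ the first two terms add up to at most $-\lambda E$. By \eqref{aux} and \eqref{alt}, the other three are bounded by $C\lambda n$, $C(1+|v|)E$ and $CE^{3/2}$, respectively.
\end{proof}

The next lemma is a version of Winkler's quartic inequality \cite[Lemma 3.3]{W12} in which both sides are integrated over $\OO^+$ only.

\begin{lemma}\label{quart}
For every $t>0$,
\[
\int_{\OO^+}F\dd x\le C\int_{\OO^+}(J+\lambda E)\dd x+C.
\]
\end{lemma}

\begin{proof}
The field $Q_+w\nabla\rho$ is Lipschitz and tangent to $\partial\OO$. Since $\nabla c\cdot\nabla\rho=2E$, the divergence theorem gives
\[
0=\int_{\OO^+}\big(w\nabla Q\cdot\nabla\rho+2w'EQ+wQ\Delta\rho\big)\dd x.
\]
Insert \eqref{gradQ} in the first term and $Q=E-\lambda\zeta B$ in the second. As $w'+w\theta'/\theta=1/\theta$, we obtain
\[
2\int_{\OO^+}F\dd x=\int_{\OO^+}\Big(-\frac w\theta\nabla c\cdot D^2\rho\,\nabla c-wQ\Delta\rho+2\lambda\zeta(w'B-w\rho)E+\lambda B\frac w\theta\nabla\zeta\cdot\nabla c\Big)\dd x.
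\]
We estimate the integrand using $0<Q\le E$, \eqref{aux} and \eqref{alt}. The first two terms are at most $CE|D^2\rho|=CF^{1/2}J^{1/2}$. The third is at most
\[
C\lambda(1+|\rho|)\theta^{1/2}F^{1/2}\le C(\lambda E)^{1/2}F^{1/2}.
\]
The last is at most $C\theta^{-1/2}E^{3/2}\le CF^{3/4}$. Young's inequality finishes the proof.
\end{proof}

Define the truncated entropy and the Fisher information of $n$ by
\[
\mathscr E_\lambda=\int_\OO\big(n\ln n+nb(c)+Q_+\big)\dd x\ge-|\OO|,\qquad\mathscr I=\int_\OO\frac{|\nabla n|^2}n\dd x.
\]

\begin{lemma}\label{key}
There are $d_0,C_0>0$ such that, for almost every $t>0$,
\begin{equation}\label{ent}
\begin{aligned}
\frac{\mathrm d}{\mathrm dt}\mathscr E_\lambda+\gamma\mathscr I+\int_{\OO^+}\Big(d_0(J+F)+\frac\lambda2E\Big)\dd x+\epsilon\int_\OO n^4\ln_+n\dd x\quad&\\
\le C_0\big(1+\lambda+\|\nabla v\|^2\big).&
\end{aligned}
\end{equation}
\end{lemma}

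\begin{proof}
\textsc{Step 1 (The signal).} The function $\int Q_+\dd x$ is locally Lipschitz for $t>0$. Approximate $s_+$ by smooth convex functions $\eta_k$ with $0\le\eta_k'\le\mathbf 1_{(0,\infty)}$ and $\eta_k'\to\mathbf 1_{(0,\infty)}$ pointwise. Integration by parts and \eqref{robin} give
\[
\frac{\mathrm d}{\mathrm dt}\int_\OO\eta_k(Q)\dd x\le\int_\OO\eta_k'(Q)LQ\dd x+\kappa\int_{\partial\OO}Q_+\dd\Sigma.
\]
Let $k\to\infty$ in the time-integrated form and apply the trace inequality in $W^{1,1}$. This yields
\[
\frac{\mathrm d}{\mathrm dt}\int_\OO Q_+\dd x\le\int_{\OO^+}\big(LQ+C|\nabla Q|+CQ\big)\dd x.
\]
By \eqref{aux}, \eqref{alt} and \eqref{gradQ},
\[
|\nabla Q|+Q\le C\big(J^{1/2}F^{1/4}+F^{3/4}+F^{1/2}\big)\quad\text{in }\OO^+.
\]
Set $X=\nabla n/\sqrt n$ and $Y=\sqrt n\,\nabla c$. Lemma \ref{point}, the mass bound, and the inequalities of Young and Poincar\'e give, for every $\delta>0$,
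\begin{equation}\label{st1}
\begin{aligned}
\frac{\mathrm d}{\mathrm dt}\int_\OO Q_+\dd x\le{}&\int_{\OO^+}\Big(-J-\lambda E+\delta(J+F)-\frac f\theta X\cdot Y-\beta|Y|^2\Big)\dd x\\
&+C_\delta(1+\lambda+\|\nabla v\|^2).
\end{aligned}
\end{equation}

\textsc{Step 2 (The density).} Integrating by parts in the first two equations, we find
\begin{equation}\label{st2}
\frac{\mathrm d}{\mathrm dt}\int_\OO(n\ln n+nb)\dd x=-\int_\OO\mathfrak p\dd x-\int_\OO n^2b'f\dd x-\epsilon\int_\OO n^4(\ln n+1+b)\dd x,
\end{equation}
where
\[
\mathfrak p=|X|^2-X\cdot SY+2b'X\cdot Y+b''|Y|^2-b'Y\cdot SY=\mathfrak q_S-\frac f\theta X\cdot Y-\beta|Y|^2.
\]
The last two terms of \eqref{st2} are together at most $|\OO|-\epsilon\int n^4\ln_+n$.

\textsc{Step 3 (Combination).} In the sum of \eqref{st1} and \eqref{st2}, the quadratic terms in $(X,Y)$ equal $-\mathfrak q_S$ in $\OO^+$ and $-\mathfrak p$ elsewhere. There are three cases.
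\begin{itemize}
\item In $\OO^+\cap\{n\ge N_0\}$, assumption $(\mathbf A_2)$ gives $-\mathfrak q_S\le-\gamma|X|^2$.
\item In $\OO^+\cap\{n<N_0\}$, we use $\gamma<1$ and \eqref{aux} to get $-\mathfrak q_S\le-\gamma|X|^2+C|Y|^2/\theta$. Here $C|Y|^2/\theta\le2CN_0E\le\delta F+C_\delta$.
\item Outside $\OO^+$, \eqref{alt} gives $-\mathfrak p\le-\gamma|X|^2+C|Y|^2\le-\gamma|X|^2+C\lambda n$.
\end{itemize}
Consequently,
\[
\frac{\mathrm d}{\mathrm dt}\mathscr E_\lambda+\gamma\mathscr I+\int_{\OO^+}\big(J+\lambda E-2\delta(J+F)\big)\dd x+\epsilon\int_\OO n^4\ln_+n\dd x\le C_\delta(1+\lambda+\|\nabla v\|^2).
\]
By Lemma \ref{quart}, $\frac12\int_{\OO^+}(J+\lambda E)\ge2d_0\int_{\OO^+}(J+F)-C$ for some $d_0>0$. Taking $\delta=d_0/2$ proves \eqref{ent}.
\end{proof}

\subsection{Logarithmic bounds near the initial time}
For $\lambda=1/t$, put
\[
\mathscr D=1+\mathscr I+\int_{\OO^+}F\dd x.
\]
Sobolev's inequality for $\sqrt n$ gives $\|n\|_{L^3}\le C(1+\mathscr I)$. Interpolating with the mass bound, we get
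\begin{equation}\label{GN}
\|n\|_{L^p}\le C(1+\mathscr I)^{\frac32(1-\frac1p)},\qquad1\le p\le3.
\end{equation}

\begin{lemma}\label{log}
For $0<s\le t\le T$ and $r\in(0,1)$,
\begin{align}
\int_\OO n(t)\ln n(t)\dd x&\le\frac32m\ln\frac1t+C_T(1+\mathscr U(t)),\label{L1}\\
\int_s^t\mathscr D\dd\tau&\le C_T\Big(1+\ln\frac Ts+\mathscr U(t)\Big),\label{L2}\\
\int_0^t\mathscr D^r\dd\tau&\le C_{r,T}(1+\mathscr U(t))^r,\label{L3}\\
\epsilon_j\int_{\OO_T}n^4\dd x\dd\tau&\le\frac{C_T}j(1+\mathscr U(T)).\label{L4}
\end{align}
\end{lemma}

\begin{proof}
Let $m'=\int n(t)\le m$. Jensen's inequality for the probability measure $n\dd x/m'$ and \eqref{GN} give
\[
\int_\OO n\ln n\dd x\le\frac{m'}2\ln\frac{\|n\|_{L^3}^3}{m'}\le\frac32m\ln(1+\mathscr I)+C.
\]
Apply $\ln x\le\ln\frac1\sigma+\sigma x$ with $\sigma=2\gamma t/(3m)$. Then $y(t)=\mathscr E_{1/t}(t)-\frac32m\ln\frac1t$ satisfies
\[
y\le\gamma t\,\mathscr I+\int_{\OO^+}E\dd x+C_T.
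\]
Together with \eqref{ent}, this implies
\[
y'+\frac y{2t}\le\frac{C_T}t+C_0\|\nabla v\|^2.
\]
For fixed $j$, the function $\mathscr E_{1/t}(t)$ is bounded near $t=0$, so $\sqrt t\,y(t)\to0$ as $t\downarrow0$. Multiply by $\sqrt t$, integrate and use \eqref{vj}. We obtain $y(t)\le2C_T+C_0\mathscr U(t)$, which proves \eqref{L1}. Integrating \eqref{ent} over $(s,t)$ and using this bound for $y(s)$ proves \eqref{L2}.

For $\sigma>0$, Fubini's theorem and \eqref{L2} give
\[
\int_0^t\tau^\sigma\mathscr D\dd\tau=\int_0^t\sigma s^{\sigma-1}\int_s^t\mathscr D\dd\tau\dd s\le C_{\sigma,T}(1+\mathscr U(t)).
\]
For $\sigma=(1-r)/(2r)$, H\"older's inequality reads
\[
\int_0^t\mathscr D^r\dd\tau\le\Big(\int_0^t\tau^\sigma\mathscr D\dd\tau\Big)^r\Big(\int_0^t\tau^{-1/2}\dd\tau\Big)^{1-r}.
\]
This proves \eqref{L3}.

Finally, \eqref{ent} with $\lambda=0$ gives $\epsilon_j\int_{\OO_T}n^4\ln_+n\le|a_j|+C_T(1+\mathscr U(T))$. Where $n\le\epsilon_j^{-1/8}$ we have $\epsilon_jn^4\le e^{-j/2}$. Elsewhere $\ln n\ge j(1+|a_j|)/8$, by \eqref{eps}. This proves \eqref{L4}.
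\end{proof}

\subsection{Energy estimate for the fluid}
Under $(\mathbf M_1)$ we may compensate the large jumps. Put
\begin{gather*}
\bar h(t,u)=h(t,u)+\int_{Z_1}G(u,z)\mu(\mathrm dz),\\
\mathcal N_j(t)=\int_0^t\mathcal P_jg(s,v_j)\dd W+\int_0^t\!\int_Z\mathcal P_j\Gamma(v_j,z)\,\widetilde\Pi(\mathrm ds,\mathrm dz).
\end{gather*}
The map $\bar h$ has linear growth. It\^o's formula in $H_j$ gives
\begin{equation}\label{ito}
\begin{aligned}
\|u_j(t)\|^2+2\mathscr U_j(t)={}&\|\mathcal P_ju_0\|^2+2\int_0^t\langle n_j\nabla\Phi+\bar h(s,v_j),u_j\rangle\dd s\\
&+2\int_0^t\langle u_j(s-),\mathrm d\mathcal N_j\rangle+[\mathcal N_j]_t,
\end{aligned}
\end{equation}
where $[\mathcal N_j]_t=\int_0^t\|\mathcal P_jg\|_{\mathcal L_2}^2\dd s+\int_0^t\int_Z\|\mathcal P_j\Gamma\|^2\dd\Pi$.

\begin{lemma}\label{mom}
If $(\mathbf M_p)$ holds, then $\EE\mathscr R_j(T)^p\le C_{p,T}(1+\|u_0\|^{2p})$.
\end{lemma}

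\begin{proof}
By \eqref{GN}, $\|n_j\|_{L^{6/5}}^2\le C\mathscr D^{1/2}$. The embedding $V\subset L^6$ and \eqref{L3} give the pathwise bound
\[
2\int_0^t|\langle n_j\nabla\Phi,u_j\rangle|\dd s\le C_T(1+\mathscr U_j(t))^{1/4}\mathscr U_j(t)^{1/2}\le\mathscr U_j(t)+C_T.
\]
Thus \eqref{ito} implies
\[
\mathscr R_j(t)\le C_T\Big(1+\|u_0\|^2+\int_0^t\mathscr R_j\dd s+\sup_{\tau\le t}\Big|\int_0^\tau\langle u_j(s-),\mathrm d\mathcal N_j\rangle\Big|+[\mathcal N_j]_t\Big).
\]
By the Burkholder--Davis--Gundy (BDG) inequality, the $p$-th moment of the supremum is at most $\delta\,\EE\mathscr R_j(t)^p+C_\delta\EE[\mathcal N_j]_t^p$ for any $\delta>0$.

For predictable $\xi\ge0$, the BDG inequality and Kunita's inequality \cite[Theorem 4.4.23]{App}, applied to $\sqrt\xi$, give
\[
\EE\Big(\int_0^t\!\int_Z\xi\dd\Pi\Big)^p\le C_p\EE\Big(\int_0^t\!\int_Z\xi\dd\mu\dd s\Big)^p+C_p\EE\int_0^t\!\int_Z\xi^p\dd\mu\dd s.
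\]
Hence $\EE[\mathcal N_j]_t^p\le C_{p,T}\EE\int_0^t(1+\mathscr R_j^p)\dd s$, by $(\mathbf M_p)$ and \eqref{vj}.

Apply these estimates up to the first time at which $\|u_j\|$ exceeds $k$. Up to that time $u_j(s-)$ and $v_j(s)$ are bounded, so all expectations are finite and the $\delta$-term can be absorbed. Gronwall's inequality and the limit $k\to\infty$ complete the proof.
\end{proof}

To treat $G$ without moments, let $G^R(u,z)$ be the radial projection of $G(u,z)$ onto the ball of radius $R(1+\|u\|)$. Then $(K,G^R)$ satisfies $(\mathbf M_1)$, and $u\mapsto G^R(u,\cdot)$ is continuous into $L^2(Z_1,\mu;H)$. For any predictable $H$-valued process $v$, the compensation formula gives
\begin{equation}\label{big}
\PP\big[G(v(s),z)\ne G^R(v(s),z)\text{ at some atom }(s,z)\in[0,T]\times Z_1\text{ of }\Pi\big]\le T\delta_R.
\end{equation}

\section{Identification of the limits}\label{s4}

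\subsection{Further spatio-temporal regularity}

\begin{lemma}\label{reg}
Let $T,R>0$. On the event $\{\mathscr R_j(T)\le R\}$,
\begin{equation}\label{flux}
\|n_j\|_{L^{3/2}(\OO_T)}+\|\nabla n_j\|_{L^{6/5}(\OO_T)}+\|n_j\nabla c_j\|_{L^{12/11}(\OO_T)}+\|n_jv_j\|_{L^{30/29}(\OO_T)}\le C_{T,R},
\end{equation}
and $\|\nabla c_j\|_{L^4(\OO\times(s,T))}\le C_{s,T,R}$ for $s>0$. On this event, $(n_j,c_j)$ belongs to a compact subset of $L^1(\OO_T)^2$ that does not depend on $j$ or on the path.
\end{lemma}

\begin{proof}
By \eqref{GN}, $\|n_j\|_{L^{3/2}}\le C\mathscr D^{1/2}$. Hence
\[
\|\nabla n_j\|_{L^{6/5}}\le\|n_j\|_{L^{3/2}}^{1/2}\mathscr I^{1/2}\le C\mathscr D^{3/4}.
\]
Since $|\nabla c_j|^4=4\theta^3F$, \eqref{alt} gives $|\nabla c_j|\le Ct^{-1/2}+C\mathbf 1_{\OO^+}F^{1/4}$. With \eqref{L2}, this proves the $L^4$ bound. It also gives
\begin{align*}
\|n_j\nabla c_j\|_{L^{12/11}}&\le Ct^{-1/2}\|n_j\|_{L^{12/11}}+C\|n_j\|_{L^{3/2}}\mathscr D^{1/4}\\
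&\le C\big(t^{-1/2}\mathscr D^{1/8}+\mathscr D^{3/4}\big)\le C\big(t^{-3/5}+\mathscr D^{3/4}\big).
\end{align*}
The first three bounds in \eqref{flux} now follow from \eqref{L3} with $r=\frac34,\frac9{10},\frac9{11}$. The fourth follows from the first, because $v_j$ is bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)\subset L^{10/3}(\OO_T)$.

By \eqref{flux}, \eqref{basic} and \eqref{L4}, both $\partial_tn_j$ and $\partial_tc_j$ are bounded in $L^1(0,T;(W^{3,2})^*)$. Both functions are bounded in $L^{6/5}(0,T;W^{1,6/5})$. The Aubin--Lions lemma \cite[Corollary 4]{Simon} gives relative compactness in $L^{6/5}(\OO_T)$.
\end{proof}

\subsection{Reconstruction of approximate solutions}
Consider the Polish space
\[
\mathcal X=[0,1]\times L^1_{\rm loc}([0,\infty);L^1(\OO))^2\times L^2_{\rm loc}([0,\infty);H)\times\mathbb R^{\mathbb N}.
\]

\begin{lemma}\label{tight}
The laws of $\omega\mapsto(\omega,n_j,c_j,u_j,(\mathscr R_j(k))_{k\in\mathbb N})$ are tight on $\mathcal X$.
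\end{lemma}

\begin{proof}
It suffices to work on a fixed interval $[0,T]$. Assume first $(\mathbf M_1)$. Lemmas \ref{mom} and \ref{reg} give tightness of $\mathscr R_j(T)$ and of $(n_j,c_j)$.

For each $k$, the function $\langle u_j-\mathcal N_j,e_k\rangle$ is Lipschitz with constant $C_k(1+\mathscr R_j(T))$. Also $\EE\|\mathcal N_j(t)-\mathcal N_j(s)\|^2\le C|t-s|$. Thus $\langle u_j,e_k\rangle$ is bounded in probability in $W^{1/4,2}(0,T)$. For any numbers $r_0,r_1,\dots$, the set
\[
\big\{u:\ \|u\|_{L^2(0,T;V)}\le r_0,\quad\|\langle u,e_k\rangle\|_{W^{1/4,2}(0,T)}\le r_k\text{ for all }k\ge1\big\}
\]
is compact in $L^2(0,T;H)$. Hence $(u_j)$ is tight.

In general, this argument applies to the scheme with $G^R$ in place of $G$. By the stepwise construction in Lemma \ref{exist}, the two solutions coincide before the first atom at which $G(v_j,z)\ne G^R(v_j,z)$. By \eqref{big}, they coincide on $[0,T]$ with probability at least $1-T\delta_R$. Since $\delta_R\to0$, tightness follows.
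\end{proof}

By the theorems of Prokhorov and Skorokhod, along a subsequence there are copies of these random variables on a space $(\wh\Omega,\wh{\mathcal F},\wh\PP)$ such that
\begin{equation}\label{sk}
(\wh\omega_j,\wh n_j,\wh c_j,\wh u_j,\wh{\mathscr R}_j)\to(\wh\omega,\wh n,\wh c,\wh u,\wh{\mathscr R})\quad\text{in }\mathcal X,\quad\wh\PP\text{-a.s.}
\end{equation}
The $j$-th law is carried by the graph of a Borel map on $[0,1]$. Therefore $\wh n_j=n_j(\wh\omega_j)$ almost surely, and likewise for the other components. Every almost sure statement about \eqref{app} thus transfers to $\wh\Omega$ by composition with $\wh\omega_j$. We put $\wh v_j=v_j(\wh\omega_j)$.

All $\wh\omega_j$ and $\wh\omega$ have law $\PP$. Approximating a random variable in probability by continuous functions, we obtain
\begin{equation}\label{lusin}
\Theta(\wh\omega_j)\to\Theta(\wh\omega)\quad\text{in probability, for every real random variable $\Theta$ on }\Omega.
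\end{equation}
Set $\wh W=W(\wh\omega)$ and $\wh\Pi=\Pi(\wh\omega)$. Let $\wh{\mathfrak F}$ be the usual augmentation of the filtration generated by the restrictions of $(\wh n,\wh c,\wh u,\wh W,\wh\Pi)$ to $[0,t]$.

For each $j$, the noise increments after time $t$ are independent of the solution and the noise up to time $t$. Independence is preserved under the convergences \eqref{sk} and \eqref{lusin}. It extends to the augmented filtration by right continuity of the noise. Hence $\wh W$ and $\wh\Pi$ are a Wiener process and a Poisson random measure relative to $\wh{\mathfrak F}$. We take the predictable representative of $\wh u$ given by $\lim_kk\int_{t-1/k}^t\wh u\dd s$ where this limit exists, and by $0$ elsewhere.

Let $\mathcal K=U\oplus L^2(Z,\mu)$. For predictable $\xi=(\xi^1,\xi^2)$ with paths in $L^2(0,T;\mathcal K)$, write
\[
\mathcal I(\xi)=\int_0^T(\xi^1,\mathrm dW)_U+\int_0^T\!\!\int_Z\xi^2\dd\widetilde\Pi,
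\]
and define $\wh{\mathcal I}$ on $\wh\Omega$ in the same way. The next lemma is of a standard type; compare \cite{Ben} and \cite[Lemma 2.1]{DGT}.

\begin{lemma}\label{si}
Let $\xi_j$ and $\wh\xi$ be such integrands on $\Omega$ and $\wh\Omega$. If $\xi_j(\wh\omega_j)\to\wh\xi$ in $L^2(0,T;\mathcal K)$ in probability, then $\mathcal I(\xi_j)(\wh\omega_j)\to\wh{\mathcal I}(\wh\xi)$ in probability.
\end{lemma}

\begin{proof}
Divide $(0,T]$ into $l$ equal intervals. Let $\mathcal T_l\xi$ vanish on the first. On each later interval, let it be the mean of $\xi$ over the preceding one, projected onto the first $l$ vectors of an orthonormal basis of $\mathcal K$. The operators $\mathcal T_l$ are contractions of $L^2(0,T;\mathcal K)$, preserve predictability, and converge strongly to the identity.

The integral $\mathcal I(\mathcal T_l\xi)$ is a finite sum of fixed noise increments multiplied by continuous linear functionals of $\xi$. By \eqref{lusin}, the assertion holds for $\mathcal T_l\xi_j$ and $\mathcal T_l\wh\xi$. Stopping and the It\^o isometry give, for all $\delta,\eta>0$,
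\[
\PP[|\mathcal I(\xi)|>\delta]\le\eta\delta^{-2}+\PP\big[\|\xi\|_{L^2(0,T;\mathcal K)}^2>\eta\big],
\]
and the same holds on $\wh\Omega$. Apply this to $(1-\mathcal T_l)\xi_j$ and $(1-\mathcal T_l)\wh\xi$. In the norm of $L^2(0,T;\mathcal K)$,
\[
\|(1-\mathcal T_l)\xi_j(\wh\omega_j)\|\le2\|\xi_j(\wh\omega_j)-\wh\xi\|+\|(1-\mathcal T_l)\wh\xi\|.
\]
Letting $j\to\infty$, then $l\to\infty$, then $\eta\to0$ proves the lemma.
\end{proof}

\subsection{Recovering the original system}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{sk}, almost surely $\sup_j\mathscr R_j(T)(\wh\omega_j)<\infty$ for every $T$. Lemmas \ref{log} and \ref{reg} therefore apply along almost every path, uniformly in $j$. In particular, $\wh u_j\rightharpoonup\wh u$ weakly in $L^2(0,T;V)$ and weak-$*$ in $L^\infty(0,T;H)$. The retarded averages are contractions of $L^2(0,T;H)$ that converge strongly to the identity. Hence also $\wh v_j\to\wh u$ in $L^2(0,T;H)$.

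\textsc{Step 1 (Identification of the $n$- and $c$-equations).} Fix such a path. By \eqref{flux}, $\nabla\wh n_j\rightharpoonup\nabla\wh n$ in $L^{6/5}(\OO_T)$. Convergence in measure, \eqref{flux} and Vitali's theorem give
\[
\wh n_j\wh v_j\to\wh n\wh u\ \text{ in }L^1(\OO_T),\qquad\wh n_jS_j(x,\wh n_j,\wh c_j)\to\wh nS(x,\wh n,\wh c)\ \text{ in }L^{4/3}(\OO_T).
\]
For each $s>0$ we have $\nabla\wh c_j\rightharpoonup\nabla\wh c$ in $L^4(\OO\times(s,T))$. So the chemotactic fluxes converge weakly in $L^1(\OO\times(s,T))$. They are bounded in $L^{12/11}(\OO_T)$, and therefore
\[
\wh n_jS_j\nabla\wh c_j\rightharpoonup\wh nS\nabla\wh c\quad\text{in }L^{12/11}(\OO_T).
\]
The same argument shows that $\wh n\nabla\wh c\in L^{12/11}(\OO_T)$. The damping term tends to zero in $L^1(\OO_T)$ by \eqref{L4}.

Consequently, for every $t$ and $\varphi\in C^1(\overline\OO)$, $\langle\wh n_j(t),\varphi\rangle$ converges to the right-hand side of \eqref{wn}, which is continuous in $t$. The measures $\wh n_j(t)$ are nonnegative with mass at most $m$. They thus converge weak-$*$ for every $t$. The limit is an adapted, weak-$*$ continuous representative of $\wh n$ satisfying \eqref{wn}. Taking $\varphi=1$ shows that its mass is $m$.

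For \eqref{wc} we argue in the same way. Here $\nabla\wh c_j\rightharpoonup\nabla\wh c$ in $L^2(\OO_T)$, while $\wh c_j\wh v_j\to\wh c\,\wh u$ and $\wh n_jf(\wh c_j)\to\wh nf(\wh c)$ in $L^1(\OO_T)$.

\textsc{Step 2 (Identification of the $u$-equation).} Test the third equation of \eqref{app} with $e_k$, where $j\ge k$, and fix $t\le T$. The drift terms converge almost surely. By $(\mathbf A_3)$, $(\mathbf A_4)$ and bounded convergence, almost surely
\[
g(\cdot,\wh v_j)\to g(\cdot,\wh u),\qquad K(\wh v_j,\cdot)\to K(\wh u,\cdot),\qquad G^R(\wh v_j,\cdot)\to G^R(\wh u,\cdot)
\]
in $L^2(0,T)$, with values in $\mathcal L_2(U;H)$, $L^2(Z_0,\mu;H)$ and $L^2(Z_1,\mu;H)$, respectively. Lemma \ref{si} gives convergence in probability of the integrals of $g$ and $K$. Writing $\Pi=\widetilde\Pi+\mathrm dt\otimes\mu$, it does the same for $G^R$. Apply \eqref{big} on both probability spaces and let $R\to\infty$. Then the integrals of $G$ converge in probability too.

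Let $\Xi(t)\in\operatorname{Dom}(A^2)^*$ be the right-hand side of \eqref{wu}, formed with the predictable representative of $\wh u$. This process is adapted and c\`adl\`ag. We have shown that $\langle\wh u_j(t),e_k\rangle\to\langle\Xi(t),e_k\rangle$ in probability for all $t$ and $k$. By \eqref{sk}, $\wh u=\Xi$ almost everywhere on $\wh\Omega\times(0,\infty)$.

Now redefine $\wh u=\Xi$. This process is locally essentially bounded in $H$ and c\`adl\`ag in $\operatorname{Dom}(A^2)^*$. It is therefore locally bounded and weakly c\`adl\`ag in $H$. The predictable process $\wh u(s-)$ agrees almost everywhere with the previous representative, so the stochastic integrals are unchanged. This proves \eqref{wu}.

\textsc{Step 3 (Proof of (i) and (ii)).} Let $\Lambda_T=C_T(1+\wh{\mathscr R}(\lceil T\rceil+1))$ with $C_T$ large. Estimate \eqref{L1} makes $(\wh n_j(t))_j$ uniformly integrable for each $t>0$. Thus $\wh n(t)$ has a density, and convexity gives \eqref{T1}.

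For $\lambda=1/s$ and $C_*=2\sup(\theta\zeta B)$,
\[
\big(|\nabla c_j|^2-C_*/s\big)_+^2\le CQ_+^2\le C\mathbf 1_{\OO^+}F.
\]
The left-hand side is convex in $\nabla c_j$. So \eqref{L2} and weak lower semicontinuity give \eqref{T2}. Estimate \eqref{T3} follows in the same way, using $\|\nabla n_j\|_{L^1}\le(m\mathscr I)^{1/2}$ and \eqref{L3} with $r=\frac12$. Part (ii) follows from Lemma \ref{mom} and Fatou's lemma.

\textsc{Step 4 (Weak entropy-energy inequality).} Assume the hypotheses of (iii), and use \eqref{ent} with $\lambda=0$. Then $\OO^+=\{\nabla c_j\ne0\}$, and $J=F=0$ almost everywhere outside this set. Since $D^2c_j=\theta D^2\rho+\frac{\theta'}\theta\nabla c_j\otimes\nabla c_j$, there is $d>0$ with
\[
d\Big(\frac{|\nabla c_j|^4}{\theta^3}+\frac{|D^2c_j|^2}\theta\Big)\le d_0(J+F).
\]
Put $c^\dagger=C_0$. By \eqref{GN} and Young's inequality,
\[
2c^\dagger|\langle n_j\nabla\Phi,u_j\rangle|\le\frac{c^\dagger}2\|\nabla u_j\|^2+\frac\gamma3\mathscr I+C.
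\]
Extend $\phi$ by zero beyond $T$. Jensen's inequality and Fubini's theorem give
\[
\int_0^T\phi\|\nabla v_j\|^2\dd t\le\int_0^T\phi\|\nabla u_j\|^2\dd t+\frac2j\|\phi'\|_{L^\infty}\mathscr U_j(T).
\]
Add $c^\dagger$ times the differential form of \eqref{ito} to \eqref{ent}, and test with $\phi$. The left-hand side of \eqref{T4}, evaluated at $(n_j,c_j,u_j)$, is then at most
\begin{equation}\label{pre}
\begin{aligned}
&\phi(0)\big(a_j+c^\dagger\|u_0\|^2\big)+C\int_0^T\phi\,(1+\|u_j\|^2+\|v_j\|^2)\dd t\\
&\qquad+\frac Cj\|\phi'\|_{L^\infty}\mathscr U_j(T)+\mathcal I(\phi\xi_j),
\end{aligned}
\end{equation}
where
\[
\xi_j=c^\dagger\Big(2g(t,v_j)^*u_j(t-),\ 2\langle u_j(t-),\Gamma(v_j,\cdot)\rangle+\|\mathcal P_j\Gamma(v_j,\cdot)\|^2\Big).
\]

Define $\wh\xi$ by the same formula, with $\wh u(t-)$ in place of $u_j(t-)$ and $v_j$, and without $\mathcal P_j$. Let $\mathcal M$ be its indefinite stochastic integral. Almost surely, $\mathcal P_j\Gamma(\wh v_j,\cdot)$ converges to $\Gamma(\wh u,\cdot)$ in $L^2((0,T)\times Z;H)$ and is bounded in $L^6$. It therefore converges in $L^4$. Hence $\xi_j(\wh\omega_j)\to\wh\xi$ in $L^2(0,T;\mathcal K)$. By Lemma \ref{si}, the last term of \eqref{pre} converges to $\int_0^T\phi\dd\mathcal M$, almost surely along a subsequence. With \eqref{init}, the upper limit of \eqref{pre} is at most the right-hand side of \eqref{T4}.

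For the left-hand side, \eqref{ent} and \eqref{init} bound all dissipation terms on $(0,T)$ along almost every path. In particular, $\wh c_j$ and $\Psi(\wh c_j)$ are bounded in $L^2(0,T;W^{2,2})$. They converge in $L^2(\OO_T)$, and so in $L^2(0,T;W^{1,2})$ by interpolation. Since also $\wh n_j\to\wh n$ in $L^{4/3}(\OO_T)$, we get
\[
\mathscr H[\wh n_j,\wh c_j,\wh u_j]\to\mathscr H[\wh n,\wh c,\wh u]\quad\text{in }L^1(0,T).
\]
The dissipation terms are lower semicontinuous. For the two containing $\theta$, first replace $\theta$ by $\theta+\delta$, pass to the limit in $j$, and then let $\delta\downarrow0$. This proves \eqref{T4}.

Finally, for $p\ge2$ the BDG and Kunita inequalities give
\[
\wh\EE\sup_{t\le T}|\mathcal M|^p\le C_{p,T}\,\wh\EE\Big(1+\sup_{t\le T}\|\wh u(t)\|^{2p}\Big)\le C_{p,T}(1+\|u_0\|^{2p}),
\]
by (ii). Jensen's inequality covers $1\le p<2$. In particular $\mathcal M$ is a martingale, and the proof is complete.
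\end{proof}

\end{document}
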